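\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tmod}{\T\text{-}\mathsf{Mod}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\EHM}{\mathsf{EHM}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sch}{Sch}
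\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title{An elementary construction of $\T$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barbieri-Viale's theorem that the homology theory $\T$ on a category of pairs has a universal model in an abelian category $\cA[\T]$, classifying its models in all Barr exact categories. The category $\cA[\T]$ is generated by the tautological model inside a product of models. The proof uses neither syntactic categories, nor Freyd's free abelian category, nor Serre quotients. We then deduce the lifting of Nori's motivic functor and the realization in Voevodsky's motivic complexes.
\end{abstract}
\maketitle

\section*{Introduction}
Our first aim is to prove the main theorem of \cite{BV} directly from the axioms of an abelian category. Our second aim is to check that its applications to Nori motives and Voevodsky motives need no categorical logic either. One limitation should be stated at the outset: the argument gives the universal property in full, but it does not describe morphisms by formulas or matrices, as the earlier constructions do.

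\subsubsection*{The universal homology}
A model of the theory $\T$ assigns objects $H_n(X,Y)$ to the pairs of a base category, functorially and with natural long exact sequences (see \S\ref{theory}). The theorem in question \cite[Prop.~4.1.3]{BV} provides an abelian category $\cA[\T]$ with a model $H^\T$ such that
$$\Ex(\cA[\T],\cE)\longrightarrow \Tmod(\cE)\qquad F\leadsto FH^\T$$
is an equivalence for every Barr exact category $\cE$. It is Theorem~\ref{main} below.

\subsubsection*{Earlier constructions}
In \cite{BV}, following an idea of Caramello \cite{BCL}, one builds the syntactic category of $\T$, proves it additive, and takes its exact completion. The shortest route we know of is the later one of Barbieri-Viale and Prest \cite{BVP}, developed in \cite{UCT}, which presents $\cA[\T]$ as a Serre quotient of Freyd's free abelian category \cite{Fr}. The work then lies in Freyd's theorem, which is the case of a theory without axioms. One forms finitely presented functors on finitely presented modules, extends a representation in two stages by choosing presentations, and verifies that the extension is well defined and exact. Adelman's variant \cite{Ad}, recently revisited in \cite{EHW}, computes instead with three-term chains modulo homotopy. In both cases a localization is still needed to impose the axioms.

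\subsubsection*{Marked categories}
In the present proof no functor has to be extended and no equivalence classes of arrows occur. We \emph{mark} abelian categories by choosing their sums, kernels and cokernels. We take the product of all marked models of bounded size, and we let $\cA[\T]$ be the subcategory generated by the tautological model. Realization functors are then projections, so they are visibly exact. A natural transformation $F\to G$ is a functor to the category of pairs $(a,\,Fa\to Ga)$. As this is again a marked abelian category, full faithfulness follows from the same construction. For abelian targets the whole proof consists of Lemma~\ref{perm}, Section~\ref{marked} and \S\ref{constr}, and it proves the universal property of Freyd's category at the same time (see Remark~\ref{further}). Barr exact targets reduce to abelian ones by a classical lemma, whose proof is included.

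The two devices come from universal algebra. Generating a free object inside a product goes back to Birkhoff \cite{Bi} and underlies the adjoint functor theorem \cite[V.6]{ML}; for categories with chosen structure as partial algebras see \cite{PV}. The category of pairs above is an \emph{inserter}. The strictness of its projection, and the use of such limits to pass from strict to non-strict universal properties, are due to Blackwell, Kelly and Power \cite{BKP}; compare also \cite{MV}. Our contribution is to show that these devices replace all the constructions just recalled.

\subsubsection*{Motivic complexes}
Section~\ref{complexes} recovers the functor to $\Ch(\Ind(\cA[\T]))$ and its two realizations. The definitions there are those of \cite{BV}. Serre quotients enter only at this point, where they are part of the statement.

\section*{Notation}
We fix a universe for which the base category is small. Target categories may lie in a larger universe, and we use the axiom of choice. An abelian category is an additive category with kernels and cokernels in which every canonical arrow $\Coim f\to\im f$ is invertible. A Barr exact category is a regular category in which every equivalence relation is a kernel pair. A functor between Barr exact categories is \emph{exact} if it preserves finite limits and regular epimorphisms; for abelian categories this is the usual notion. We write $\Ex(\cA,\cE)$ for the category of exact functors and all natural transformations, and $\Ab(\cE)$ for the category of abelian group objects of $\cE$.

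\section{Preliminaries on models}

\subsection{The homology theory}\label{theory}
We recall the setting of \cite[\S 2]{BV}. Let $\cC$ be a category and $\cM$ a subcategory. A \emph{pair} $(X,Y)$ is an arrow $Y\to X$ of $\cM$. Pairs and commutative squares of $\cC$ form a category $\cC^\square$. A \emph{triple} $Z\to Y\to X$ of $\cM$ gives arrows $(Y,Z)\to(X,Z)\to(X,Y)$ of $\cC^\square$.

Let $D$ be the quiver with vertices $(X,Y,n)$ for $n\in\Z$, with an edge $(X,Y,n)\to(X',Y',n)$ for each arrow of $\cC^\square$, and with an edge $\partial:(X,Y,n)\to(Y,Z,n-1)$ for each triple. A representation $H$ of $D$ in a category assigns objects $H_n(X,Y)$ to the vertices and arrows to the edges. A morphism of representations is a family of arrows, one for each vertex, commuting with the edges.

\begin{defn}\label{model}
A representation $H$ of $D$ in an abelian category $\cB$ is a \emph{model of $\T$} if:
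\begin{enumerate}
\item each $H_n$ is a functor on $\cC^\square$;
\item $H_{n-1}(u)\,\partial=\partial\,H_n(v)$ whenever $u:(Y,Z)\to(Y',Z')$ and $v:(X,Y)\to(X',Y')$ form a commutative square with the arrows $(Y,Z)\to(X,Y)$ and $(Y',Z')\to(X',Y')$ of two triples;
\item each triple gives an exact sequence
$$\cdots\to H_n(Y,Z)\to H_n(X,Z)\to H_n(X,Y)\xrightarrow{\partial}H_{n-1}(Y,Z)\to\cdots$$
\end{enumerate}
Models form a full subcategory $\Tmod(\cB)$ of the representations.
\end{defn}

We shall need only the following properties of these axioms.

\begin{lemma}\label{perm}
For representations in abelian categories:
\begin{itemize}
\item[(i)] if $H$ is a model and $F$ is exact, then $FH$ is a model;
\item[(ii)] if $F$ is faithful and exact and $FH$ is a model, then $H$ is a model;
\item[(iii)] a family of models in categories $\cB_i$ is a model in $\prod_i\cB_i$.
\end{itemize}
\end{lemma}
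\begin{proof}
Each axiom asks that two arrows be equal or that a homology object vanish. Exact functors commute with homology, and faithful ones reflect equalities and zero objects. In a product everything is computed componentwise.
\end{proof}

\subsection{Models in Barr exact categories}
A model in a Barr exact category $\cE$ consists of abelian group objects and homomorphisms satisfying (1)--(3), where exactness means that image and kernel agree as subobjects in $\cE$. This is what the sequents of \cite[\S 2.3]{BV} express. The next lemma is classical \cite{Ba}.

\begin{lemma}\label{barr}
If $\cE$ is Barr exact then $\Ab(\cE)$ is abelian. The forgetful functor identifies $\Tmod(\Ab(\cE))$ with $\Tmod(\cE)$, and $\Ex(\cA,\Ab(\cE))$ with $\Ex(\cA,\cE)$ for every abelian category $\cA$.
\end{lemma}
\begin{proof}
The category $\Ab(\cE)$ is additive, with finite limits computed in $\cE$. For a subgroup $s\subseteq b$, the equivalence relation $R$ given by $x-y\in s$ is the kernel pair of a regular epimorphism $q:b\to b/s$. Each finite power $q^n$ is a regular epimorphism with kernel pair $R^n$. Hence the group structure descends to $b/s$, and so does every homomorphism killing $s$. Thus $q$ is a cokernel of $s\to b$, and its kernel is $s$.

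For a homomorphism $f:a\to b$, the relation attached to $\Ker f$ is the kernel pair of $f$. So $s=a/\Ker f$ is a subgroup of $b$, namely the image of $f$ in $\cE$. Then $b/s$ is a cokernel of $f$, and $\Coim f=s=\im f$. Therefore $\Ab(\cE)$ is abelian, with images computed in $\cE$. This gives the assertion on models. It also shows that $f$ is an epimorphism if and only if it is a regular epimorphism of $\cE$.

A functor $F:\cA\to\cE$ preserving finite products has a unique additive lift to $\Ab(\cE)$: the group law of $Fa$ is the image under $F$ of the addition $a\times a\to a$. Natural transformations respect these group laws. By the above, $F$ is exact if and only if its lift is.
\end{proof}

\section{Marked abelian categories}\label{marked}

\subsection{Closed subcategories}
\begin{defn}
A \emph{marking} of an abelian category is a choice of a zero object, of a biproduct diagram for each ordered pair of objects, and of a kernel and a cokernel for each arrow. A functor between marked abelian categories is \emph{strict} if it carries the chosen data to the chosen data.
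\end{defn}

No compatibility is required of the choices, so every abelian category can be marked. A strict functor is additive and exact. On the objects and arrows of a marked abelian category we have the following finite list of partial operations, each of finite arity:
\begin{itemize}
\item[(a)] source, target, identity, composition, the zero arrow between two objects, and the difference of two parallel arrows;
\item[(b)] the objects and arrows chosen by the marking;
\item[(c)] when $gf=0$, the factorization of $f$ through the chosen kernel of $g$, and that of $g$ through the chosen cokernel of $f$;
\item[(d)] the inverse of an isomorphism.
\end{itemize}
Call a subcategory \emph{closed} if it is stable under these operations. It need not be full.

\begin{lemma}\label{closed}
A closed subcategory is a marked abelian category, and its inclusion is strict. The objects and arrows on which two strict functors agree form a closed subcategory.
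\end{lemma}
\begin{proof}
A closed subcategory is additive by (a) and (b). The chosen kernels and cokernels keep their universal property in it: the factorizations exist by (c), and they are already unique in the ambient category. The arrow $\Coim f\to\im f$ is thus the ambient one, and it is invertible by (d).

A strict functor commutes with (a) by additivity, with (b) by definition, and with (c) and (d) by the uniqueness of factorizations and inverses. This proves the second assertion.
\end{proof}

\subsection{Inserters}
Let $F,G:\cA\to\cB$ be exact functors between abelian categories, with $\cA$ marked. The \emph{inserter} $\cI(F,G)$ has as objects the pairs $(a,\varphi)$ with $a\in\cA$ and $\varphi:Fa\to Ga$. An arrow $(a,\varphi)\to(a',\varphi')$ is an arrow $f:a\to a'$ such that $Gf\circ\varphi=\varphi'\circ Ff$. The forgetful functor
$$U:\cI(F,G)\to\cA$$
is faithful. By definition, natural transformations $\theta:F\to G$ correspond bijectively to \emph{sections} of $U$, that is, functors $S$ with $US=\mathrm{id}$, by the rule $S(a)=(a,\theta_a)$.

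\begin{lemma}\label{ins}
The category $\cI(F,G)$ is abelian. It has a marking for which $U$ and all sections of $U$ are strict.
\end{lemma}
\begin{proof}
It is preadditive because $F$ and $G$ are additive. We show that each choice made in $\cA$ lifts uniquely, and that the lift has the required universal property.

The zero object carries just one $\varphi$. Given $(a,\varphi)$ and $(a',\varphi')$, the injections and projections of the chosen $a\oplus a'$ are arrows of $\cI(F,G)$ precisely when $a\oplus a'$ carries $\varphi\oplus\varphi'$. The biproduct identities are inherited from $\cA$.

Let $f:(a,\varphi)\to(a',\varphi')$, and let $k:c\to a$ be its chosen kernel in $\cA$. We have $Gf\circ\varphi\circ Fk=\varphi'\circ F(fk)=0$, and $Gk$ is a kernel of $Gf$. So there is a unique $\psi:Fc\to Gc$ with $Gk\circ\psi=\varphi\circ Fk$. If $h:(x,\chi)\to(a,\varphi)$ satisfies $fh=0$, then $h=ku$ for a unique $u$ in $\cA$, and
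$$Gk\circ(Gu\circ\chi-\psi\circ Fu)=Gh\circ\chi-\varphi\circ Fh=0.$$
As $Gk$ is monic, $u$ is an arrow of $\cI(F,G)$. Thus $k:(c,\psi)\to(a,\varphi)$ is a kernel of $f$. Cokernels are dual, using that $F$ preserves them.

It follows that $U$ carries $\Coim f\to\im f$ to the corresponding arrow of $\cA$. Since $U$ reflects isomorphisms, $\cI(F,G)$ is abelian. Mark it by the lifts just found, so that $U$ is strict. A section carries each choice to a lift of that choice, and so it is strict by uniqueness.
\end{proof}

\section{Theoretical motives}

\subsection{Constructible $\T$-motives}\label{constr}
A \emph{marked model} $(\cB,H)$ is a marked abelian category together with a model of $\T$ in it. Let $\langle H\rangle\subseteq\cB$ be the smallest closed subcategory containing the objects and arrows of $H$. By Lemmas~\ref{closed} and~\ref{perm}(ii), $(\langle H\rangle,H)$ is again a marked model.

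Fix an infinite cardinal $\kappa$ bounding the number of vertices and edges of $D$. We obtain $\langle H\rangle$ from $H$ by countably many rounds of the operations (a)--(d), so it has at most $\kappa$ objects and arrows.

Let $(\cB_i,H^i)_{i\in I}$ be the set of all marked models whose objects and arrows are elements of $\kappa$. Mark $\prod_i\cB_i$ componentwise. The family $H^\T=(H^i)_{i\in I}$ is a model in this product by Lemma~\ref{perm}(iii).

\begin{defn}
The category of \emph{constructible effective $\T$-motives} is the small abelian category
$$\cA[\T]:=\langle H^\T\rangle\subseteq\prod_{i\in I}\cB_i.$$
\end{defn}

\begin{lemma}\label{initial}
For every marked model $(\cB,H)$, of any size, there is exactly one strict functor $r_H:\cA[\T]\to\cB$ with $r_HH^\T=H$.
\end{lemma}
\begin{proof}
Renaming its objects and arrows turns $(\langle H\rangle,H)$ into one of the $(\cB_i,H^i)$. Take for $r_H$ the projection to $\cB_i$ followed by $\cB_i\cong\langle H\rangle\subseteq\cB$. By Lemma~\ref{closed}, two such functors agree on a closed subcategory containing $H^\T$, hence on all of $\cA[\T]$.
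\end{proof}

\begin{thm}\label{main}
For every Barr exact category $\cE$, in particular for every abelian category, the functor
$$\Ex(\cA[\T],\cE)\longrightarrow\Tmod(\cE)\qquad F\leadsto FH^\T$$
is an equivalence. It commutes with exact functors $\cE\to\cE'$.
\end{thm}
\begin{proof}
The last assertion is evident. By Lemma~\ref{barr} we may assume that $\cE$ is abelian. The functor is well defined by Lemma~\ref{perm}(i). Marking $\cE$ in any way, we see from Lemma~\ref{initial} that it is surjective on objects.

Let $F,G:\cA[\T]\to\cE$ be arbitrary exact functors, and let $\alpha:FH^\T\to GH^\T$ be a morphism of models. Then
$$H^\alpha(d):=(H^\T(d),\alpha_d)\qquad(d\text{ a vertex of }D)$$
defines a representation of $D$ in $\cI(F,G)$ with $UH^\alpha=H^\T$. It is a model by Lemmas~\ref{ins} and~\ref{perm}(ii). The natural transformations $F\to G$ restricting to $\alpha$ correspond to the sections $S$ of $U$ with $SH^\T=H^\alpha$. We must show that there is exactly one such section.

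By Lemma~\ref{initial} there is a unique strict functor $S:\cA[\T]\to\cI(F,G)$ with $SH^\T=H^\alpha$. The functor $US$ is strict and fixes $H^\T$, so it is the identity by the same lemma. Thus $S$ is a section. It is the only one with $SH^\T=H^\alpha$, because all sections are strict.
\end{proof}

\subsection{Comparison and further axioms}
The proof of the theorem is complete. To match our category with the one named $\cA[\T]$ in \cite{BV}, recall that the latter is the exact completion $\cA'$ of the regular syntactic category of $\T$. For any regular theory, this completion is a Barr exact category with a model $H'$ such that $F\leadsto FH'$ is an equivalence from exact functors to models, for every Barr exact target \cite[Th.~6.5]{Bu}, \cite[\S 3]{La}. We use this fact only for the following identification.

\begin{cor}
There is an equivalence $\cA[\T]\simeq\cA'$ carrying $H^\T$ to $H'$. In particular $\cA'$ is abelian.
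\end{cor}
\begin{proof}
The two universal properties give exact functors in both directions exchanging $H^\T$ and $H'$ up to isomorphism. By full faithfulness, both composites are isomorphic to the identity.
\end{proof}

\begin{remark}\label{further}
The argument of \S\ref{constr} applies to any small quiver and any class of its representations satisfying Lemma~\ref{perm}. The class of all representations gives Freyd's free abelian category on the quiver, as used in \cite{BVP}. We may also impose any equations and exactness conditions, since the proof of Lemma~\ref{perm} is unchanged. This covers the cohomology theory $\T^{op}$ and the axioms of $I^+$-invariance and $cd$-exactness of \cite[\S 2]{BV}.
\end{remark}

\section{Motivic complexes and realizations}\label{complexes}

We use the following standard facts on a small abelian category $\cA$ \cite[\S 8.6]{KS}. The category $\Ind(\cA)$ is a Grothendieck category, equivalent to that of left exact functors $\cA^{op}\to\Ab$. Each of its arrows is a filtered colimit of arrows of $\cA$, and kernels and cokernels are computed termwise. An exact functor from $\cA$ to a Grothendieck category therefore extends, by taking filtered colimits, to an exact functor on $\Ind(\cA)$ preserving small colimits.

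\subsection{$\T$-motivic complexes}
Let $\cC=\Sch_k$ be a small version of the category of algebraic schemes over a field $k$, and let $\cM$ consist of the closed immersions. Consider the increasing filtrations $X_\bullet$ of $X$ by closed subschemes with $X_p=\emptyset$ for $p<0$, $\dim X_p\le p$ for $p\geq 0$, and $X_p=X$ for $p\ge\dim X$. Taking unions shows that they form a directed set. Taking scheme-theoretic images shows that a morphism $X\to X'$ carries each of them into such a filtration of $X'$. This subsection applies equally to any $\cC$ whose objects have filtrations by $\cM$-subobjects with these two properties, as in \cite[\S 4.4]{BV}.

For a model $H$ in a small abelian category $\cB$, put
$$C^H_n(X):=\bigoplus_p\ \varinjlim_{X_\bullet}H_n(X_p,X_{p-1})\in\Ind(\cB),$$
with differential induced by $\partial$. Its square is zero. Indeed, for $W\to Z\to Y\to X$ in $\cM$, the map $\partial:H_n(X,Y)\to H_{n-1}(Y,Z)$ factors through $H_{n-1}(Y,W)$ by \ref{model}(2), so its composite with $\partial:H_{n-1}(Y,Z)\to H_{n-2}(Z,W)$ vanishes by \ref{model}(3). We obtain a functor $C^H:\cC\to\Ch(\Ind(\cB))$.

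\begin{propose}\label{real}
The realization $r_H$ induces an exact functor
$$\Ch(\Ind(\cA[\T]))\to\Ch(\Ind(\cB))$$
which preserves small colimits and carries $C^{H^\T}(X)$ to $C^H(X)$, naturally in $X$.
\end{propose}
\begin{proof}
The functor $\Ind(r_H)$ is exact, preserves small colimits and carries $H^\T$ to $H$. Apply it degreewise.
\end{proof}

\subsection{Nori motives}
Let $k\subseteq\C$, and let $H^{\rm sing}$ be the model given by singular homology of complex points, with values in finitely generated abelian groups. Nori's category $\EHM$, with its representation $H^{\rm Nori}$, is the universal factorization of $H^{\rm sing}$ as a representation of $D$ in an abelian category followed by a faithful exact functor (see \cite{HM} and \cite[\S 4.2]{BV}). That is, it maps to any other such factorization by a faithful exact functor, uniquely up to isomorphism.

Let $\cK\subseteq\cA[\T]$ be the Serre subcategory of objects killed by $r_{H^{\rm sing}}$, and let $q:\cA[\T]\to\cA[\T]/\cK$ be the quotient functor \cite[III.1]{Ga}. An exact functor with kernel $\cK$ induces a faithful exact functor on the quotient. Since $q$ is a localization, composition with $q$ is fully faithful on functor categories. The next argument follows \cite{BVP}.

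\begin{lemma}\label{nori}
We have $\cA[\T]/\cK\simeq\EHM$, with $qH^\T$ corresponding to $H^{\rm Nori}$.
\end{lemma}
\begin{proof}
Write $r_{H^{\rm sing}}=Fq$ with $F$ faithful and exact. Suppose that $H^{\rm sing}=GH$ with $G$ faithful and exact. Then $H$ is a model by Lemma~\ref{perm}(ii), and $Gr_H\cong Fq$ by Theorem~\ref{main}. So $r_H$ has kernel $\cK$. Hence $r_H=Lq$ with $L$ faithful and exact, $LqH^\T=H$ and $GL\cong F$. If $L'$ is exact and $L'qH^\T\cong H$, then $L'q\cong Lq$ by Theorem~\ref{main}, whence $L'\cong L$.
\end{proof}

As in \cite[\S 4.4]{BV}, Nori's motivic functor is the total complex over the nerve of the category of affine schemes over $X$:
$$M(X):=\Tot\Big([m]\leadsto\bigoplus_{U_0\to\cdots\to U_m\to X}C^{H^{\rm Nori}}(U_0)\Big),$$
where the $U_j\in\Sch_k$ are affine. The same formula with $H^\T$ in place of $H^{\rm Nori}$ defines a functor $C:\Sch_k\to\Ch(\Ind(\cA[\T]))$.

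\begin{propose}
The exact functor
$$r^{\rm Nori}:\Ch(\Ind(\cA[\T]))\to\Ch(\Ind(\EHM))$$
induced by $q$ satisfies $r^{\rm Nori}\circ C\cong M$. It is a Serre quotient with a section.
\end{propose}
\begin{proof}
The formula for $M$ involves only direct sums of the complexes $C^{H^{\rm Nori}}(U)$, so the first assertion follows from Proposition~\ref{real}.

Regard $N\in\Ind(\EHM)$ as a left exact functor. For an ind-object $a=\varinjlim a_j$ of $\cA[\T]$ we have
$$\operatorname{Hom}(\Ind(q)a,N)=\varprojlim N(qa_j)=\operatorname{Hom}(a,N\circ q).$$
Thus $\Ind(q)$ has the fully faithful right adjoint $N\leadsto N\circ q$. Applied degreewise, this gives a fully faithful right adjoint of $r^{\rm Nori}$. Finally, an exact functor between abelian categories with a fully faithful right adjoint is the Serre quotient by its kernel \cite[III.2, Prop.~5]{Ga}.
\end{proof}

\subsection{Voevodsky motives}
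Let $k$ again be any field. Let ${\rm PST}$ and ${\rm NST}$ be the Grothendieck categories of presheaves and of Nisnevich sheaves with transfers. Sheafification ${\rm PST}\to{\rm NST}$ is exact \cite[Thm.~13.1]{MVW}, and $\DM^{\rm eff}$ is the $\mathbb{A}^1$-localization of the unbounded derived category $D({\rm NST})$. With $C_\bullet$ the Suslin complex \cite[Lecture~2]{MVW}, the formula
$$H^{\rm SV}_n(X,Y):=H_n\big(C_\bullet\Z_{tr}(X)/C_\bullet\Z_{tr}(Y)\big)$$
defines a model in ${\rm PST}$, because a triple gives a natural short exact sequence of these quotient complexes.

\begin{propose}
The model $H^{\rm SV}$ induces a triangulated functor
$$D(\Ind(\cA[\T]))\to\DM^{\rm eff}.$$
\end{propose}
\begin{proof}
Extend $r_{H^{\rm SV}}$ to an exact functor $\Ind(\cA[\T])\to{\rm PST}$ and sheafify. The composite is exact, so it passes to derived categories. Compose with the localization $D({\rm NST})\to\DM^{\rm eff}$.
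\end{proof}

\end{document}
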